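\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,citecolor=red,linkcolor=blue]{hyperref}

\newtheorem{thm}{Theorem}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{ex}{Example}

\newcommand{\ba}{\boldsymbol{\alpha}}
\newcommand{\bb}{\boldsymbol{\beta}}
\newcommand{\bg}{\boldsymbol{\gamma}}
\newcommand{\bn}{\mathbf{n}}
\newcommand{\R}{\mathbb{R}}

\begin{document}
\title{The Infinity-Ridge via Comparison with Cones}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

{\small \textsc{Abstract:} \textsf{In a planar convex ring, the streamlines of the $\infty$-potential stay apart and keep a constant speed until they reach the \emph{infinity-ridge}. We give a short proof of this theorem of Lindgren and Lindqvist, both for polygons and for general domains. It rests on comparison with cones and on the convexity of the level curves. The speed may have infinitely many extrema on the boundary.}}

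\tableofcontents

\bigskip
{\small \textsf{AMS Classification 2020}: 35J94, 35J70, 35D40.}

{\small \textsf{Keywords}: $\infty$-potential, convex rings, streamlines, comparison with cones}

\section{Introduction}

The $\infty$-Laplace Equation
$$
\Delta_\infty u\,\equiv\,\langle D^2u\,\nabla u,\nabla u\rangle\,=\,0
$$
arose in G. Aronsson's work \cite{A} on best Lipschitz extensions. Its theory includes
\begin{itemize}
\item existence and uniqueness of viscosity solutions, \cite{BDM} and \cite{J},
\item their characterization by comparison with cones, \cite{CEG},
\item continuity of the gradient in the plane, \cite{S}, now with the sharp H\"older exponent $1/3$, \cite{X}.
\end{itemize}
Let $K$ be a non-empty compact convex subset of a bounded convex domain $\Omega\subset\R^2$. The $\infty$-\emph{potential} of the ring $G=\Omega\setminus K$ is the solution $u\in C(\overline G)$ of
$$
\Delta_\infty u=0\ \text{ in } G,\qquad u=0\ \text{ on }\partial\Omega,\qquad u=1\ \text{ on }\partial K.
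$$
Its \emph{streamlines} run from $\partial\Omega$ to $\partial K$ according to
$$
\frac{d\ba}{dt}=\nabla u(\ba(t)),
$$
and $|\nabla u|$ is their \emph{speed}. For a smooth solution, the equation says that each streamline has constant speed. But $u$ is seldom smooth: streamlines merge and the speed may grow, see \cite{LL1}. E. Lindgren and P. Lindqvist showed in \cite{LL2} that this happens only on certain distinguished curves. Our purpose is to give a simpler proof of their theorem.

The starting point is the following. Its first part is Theorem 1 in \cite{LL2}.

\begin{thm}[Speed]\label{thm:speed}
Along every streamline the speed is non-decreasing; equivalently, $u(\ba(t))$ is convex in $t$. Moreover, every point $x\in G$ lies on a streamline whose speed is constant between $\partial\Omega$ and $x$.
\end{thm}

\paragraph{Polygons.} If $\Omega$ is a convex polygon, the streamlines issuing from the vertices are called \emph{attracting}. Their union $\Gamma$ is the $\infty$-\emph{ridge}. Here and below, only meetings inside $G$ count.

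\begin{thm}\label{thm:poly}
Let $\Omega$ be a convex polygon. As long as a streamline has not reached $\Gamma$, it has constant speed and meets no other streamline. From then on it stays in $\Gamma$ and its speed is non-decreasing.
\end{thm}

\paragraph{General Domains.} For other domains we keep the first assumption of \cite{LL2}.

\medskip
\noindent\textbf{Assumption:} \emph{$|\nabla u|$ extends continuously to $\overline\Omega\setminus K$.}

\medskip
\noindent Consider the restriction of $|\nabla u|$ to $\partial\Omega$ and its local minimum points, in the usual non-strict sense. Discard those near which it is constant, and let $P$ be the closure of the set that remains. The attracting streamlines are now those issuing from $P$, and $\Gamma$ is again their union.

\begin{thm}\label{thm:general}
Under the Assumption, the conclusion of Theorem \ref{thm:poly} holds for every bounded convex domain $\Omega$.
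\end{thm}

In \cite[Theorem 3]{LL2} the local minima and maxima are also assumed to be finite in number. Then $P$ is just the set of local minimum points, and we recover that theorem. If the extrema fill finitely many arcs, as in condition $2^*$ of \cite{LL2}, then $P$ consists of end points of these arcs, and arcs of maximal speed contribute nothing.

\paragraph{Earlier work and method.} The proof in \cite{LL2} has three ingredients. A flux inequality from \cite{LL1} gives the uniqueness of streamlines and a comparison of speeds on two levels. The monotonicity of the speed is inherited from the $p$-harmonic potentials, by means of quasiregular mappings and the Sobolev estimates of H. Koch, Y. R-Y. Zhang and Y. Zhou \cite{KZZ}. Finally, these facts are combined in a series of rules for curved quadrilaterals and triangles. The convergence as $p\to\infty$ was later improved in \cite{PZZ}, and the general structure theory of K. Xu \cite{X} is also built on $p$-harmonic approximation.

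None of these ingredients is needed here. Instead we combine two known devices.
\begin{itemize}
\item Gradient curves that cross convex level sets approach each other, when they are compared at equal levels. This is the contraction property of J.~J. Moreau's sweeping process \cite{M}. See \cite{LMV} for such curves, and \cite{LL3} for the analogous computation with a concave function.
\item Comparison with cones yields one gradient curve through each point on which the speed is least at that point. The construction is due to M. Crandall \cite[Proposition 6.2]{C}. The two-sided $C^1$ version that we use is in K. Brustad's paper \cite[Corollary 2.1]{B}.
\end{itemize}
Both are proved below, and together they give Theorem \ref{thm:speed} at once. The remaining step replaces the quadrilaterals and triangles. The streamlines through a point $x$ start on one boundary arc, and the speed on this arc is largest at \emph{both} end points. Hence an arc that is more than a point contains a local minimum.

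\section{Preliminaries}

We set $u=1$ on $K$ and write
$$
v=|\nabla u|.
$$
Three standard results are taken from the literature.
\begin{enumerate}
\item[(A)] An $\infty$-harmonic function in a plane domain is of class $C^1$, see \cite{S}.
\item[(B)] The sets $\{u\geq s\}$ are convex, and $\nabla u\neq0$ in $G$. This goes back to J. Lewis \cite{L}; for $p=\infty$ see \cite[Theorem 1.1 and Section 3]{PZZ}. In particular, $0<u<1$ in $G$.
\item[(C)] Let $w$ be $\infty$-harmonic near the closed disc $\overline B_r(x)$, and let $y$ maximize $w$ on the circle $\partial B_r(x)$. Then, by \cite{CEG},
$$
w(z)\leq w(x)+S|z-x|\quad\text{in }\overline B_r(x),\qquad\text{where } S=\frac{w(y)-w(x)}{r}.
$$
\end{enumerate}
From (B) we get, for $x\in G$,
\begin{equation}\label{eq:convex}
\langle z-x,\nabla u(x)\rangle\geq0\qquad\text{whenever } u(z)\geq u(x).
\end{equation}
In (C), equality holds at $z=x$ and at $z=y$. Differentiating at these two points, and noting that the tangential derivative vanishes at $y$, we obtain
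\begin{equation}\label{eq:cone}
\nabla w(y)=\lambda\,\frac{y-x}{r}\qquad\text{with}\qquad\lambda\geq S\geq|\nabla w(x)|.
\end{equation}

We use the level $s=u(\ba)$ as parameter, so that $ds=v^2\,dt$. Thus a streamline is a continuous curve $\ba:[0,1]\to\overline G$ with
\begin{equation}\label{eq:flow}
u(\ba(s))=s,\qquad \ba'(s)=\frac{\nabla u(\ba(s))}{v(\ba(s))^2}\qquad(0<s<1).
\end{equation}
This definition also covers initial points where the gradient vanishes, such as corners.

\section{Uniqueness and Speed of the Streamlines}\label{sec:speed}

\begin{lemma}[Contraction]\label{lem:contr}
If $\ba$ and $\bb$ solve \eqref{eq:flow} on some interval, then $|\ba(s)-\bb(s)|$ is non-increasing there. For $z\in G$, the distance $|\ba(s)-z|$ is non-increasing as long as $s\leq u(z)$.
\end{lemma}

\begin{proof}
Since $u(\ba(s))=u(\bb(s))$, inequality \eqref{eq:convex} gives
$$
\frac12\frac{d}{ds}|\ba-\bb|^2=-\frac{\langle\bb-\ba,\nabla u(\ba)\rangle}{v(\ba)^2}-\frac{\langle\ba-\bb,\nabla u(\bb)\rangle}{v(\bb)^2}\leq0.
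$$
With a fixed point $z$ in place of $\bb$, only the first term appears.
\end{proof}

In particular, \emph{streamlines that meet coincide from that level on}.

\begin{lemma}\label{lem:curve}
Through every $x\in G$ there passes a streamline on which $v\geq v(x)$ at all levels $0<s<1$.
\end{lemma}

\begin{proof}
Let $\bn=\nabla u/v$ and $\rho=\frac12\operatorname{dist}(x,\partial G)$. Put $r=\rho/N$ and $x_0=x$. For $0\leq k<N$, let $x_{k+1}$ maximize $u$ on $\partial B_r(x_k)$. By \eqref{eq:cone},
$$
x_{k+1}=x_k+r\,\bn(x_{k+1}),\qquad v(x_{k+1})\geq v(x_k).
$$
These points are the vertices of an Euler polygon for the equation $\bg'=\bn(\bg)$. The polygons lie in $\overline B_\rho(x)$, where $\bn$ is uniformly continuous. By Ascoli's theorem, a subsequence converges uniformly as $N\to\infty$. The limit is a solution $\bg$ of length $\rho$, starting at $x$, on which $v\geq v(x)$.

Repeat the construction from the end point, and so on. Along the resulting curve $u$ increases at rate at least $v(x)$, so its total length is at most $1/v(x)$. Hence it has a terminal point, and the successive radii $\rho$ tend to zero. The terminal point therefore lies on $\partial G$, and so on $\partial K$. The same construction for $-u$ gives a curve descending from $x$ to $\partial\Omega$, again with $v\geq v(x)$. Join the two curves and parametrize by the level.
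\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:speed}]
Let $x$ lie on a streamline $\ba$, and let $\bb$ be the streamline through $x$ from Lemma \ref{lem:curve}. Above $x$ they coincide, so $v\geq v(x)$ on this part of $\ba$. As $x$ is arbitrary, the speed is non-decreasing along every streamline, and so is $\frac{d}{dt}u(\ba)=v(\ba)^2$.

In particular, $v\leq v(x)$ on the part of $\bb$ below $x$. The opposite inequality holds by the choice of $\bb$. Thus the speed is constant there.
\end{proof}

\begin{lemma}\label{lem:start}
Exactly one streamline $\ba_a$ issues from each $a\in\partial\Omega$, and $\ba_a(s)$ is continuous in $(a,s)$.
\end{lemma}

\begin{proof}
Uniqueness and continuity follow from the bound $|\ba_a(s)-\ba_b(s)|\leq|a-b|$ of Lemma \ref{lem:contr}. For existence, take streamlines through points $x_j\in G$ with $x_j\to a$. By Ascoli's theorem, a subsequence converges locally uniformly in $(0,1)$ to a solution $\ba$ of \eqref{eq:flow}. It extends to $s=1$, since its upper half agrees with a streamline through $\ba(\frac12)$. In the limit, the second part of Lemma \ref{lem:contr} gives
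$$
|\ba(s)-z|\leq|a-z|\qquad\text{for } z\in G,\quad 0<s\leq u(z).
$$
Letting first $s\to0$ and then $z\to a$, we see that $\ba(0+)=a$.
\end{proof}

\begin{rem}
This section works in $\R^n$, because there too $u\in C^1(G)$ and (B) holds, by \cite{PZZ}. So the ascending streamlines are unique in every dimension, a point left open in \cite{PZZ}.
\end{rem}

\section{Boundary Arcs and Meeting Points}

For $x\in G$ let
$$
I(x)=\{a\in\partial\Omega:\ \ba_a\text{ passes through }x\}.
$$
This set is non-empty by Lemma \ref{lem:curve}. Different points of one level curve have disjoint sets, so $I(x)\neq\partial\Omega$. By Lemma \ref{lem:start}, if $y_j\to x$ and $b_j\in I(y_j)$, then all limit points of the $b_j$ lie in $I(x)$. Hence $I(x)$ is closed, and
\begin{equation}\label{eq:usc}
\text{a neighborhood of $I(x)$ contains $I(y)$ for all $y$ close to $x$.}
\end{equation}

\begin{lemma}[End Point Rule]\label{lem:arc}
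The set $I(x)$ is a point or a closed arc $\overline{ab}$. Suppose that it is an arc, and that $v$ extends continuously to $G\cup J$ for some open boundary arc $J\supset I(x)$. Then
$$
v(a)=v(b)=\max_{\overline{ab}}v=v(x).
$$
\end{lemma}

\begin{proof}
Take two points of $I(x)$ and follow their streamlines until they first meet. The two curves form a cross-cut that divides $\Omega$ into two parts, and the connected set $K$ lies in one of them. A streamline starting on the boundary arc of the other part must hit the cross-cut on its way to $K$, and then it passes through $x$. So this arc belongs to $I(x)$, and $I(x)$ is connected.

By Theorem \ref{thm:speed}, $v\leq v(x)$ on $I(x)$. Let the boundary points $c_j$ tend to the end point $a$ from outside $I(x)$, and put $y_j=\ba_{c_j}(u(x))$. Then $y_j\to x$ and $y_j\neq x$. The connected set $I(y_j)$ contains $c_j$ and is disjoint from $I(x)$. By \eqref{eq:usc} it eventually lies in any given open arc around $I(x)$. Hence the sets $I(y_j)$ shrink to $a$. Theorem \ref{thm:speed} provides $a_j\in I(y_j)$ with $v(a_j)=v(y_j)$, and in the limit $v(a)=v(x)$. The same argument applies to $b$.
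\end{proof}

Both main theorems are special cases of the next result.

\begin{prop}\label{prop:main}
Let $P\subset\partial\Omega$ be closed and let $\Gamma$ be the union of the streamlines issuing from $P$. Suppose that
\begin{enumerate}
\item[\rm(a)] $v$ extends continuously to $G\cup(\partial\Omega\setminus P)$,
\item[\rm(b)] the restriction of $v$ to $\partial\Omega\setminus P$ is constant near each of its local minimum points.
\end{enumerate}
Then exactly one streamline passes through each point of $G\setminus\Gamma$, and its speed is constant from $\partial\Omega$ up to that point.
\end{prop}

\begin{proof}
By Theorem \ref{thm:speed}, it suffices to prove uniqueness. Suppose that two different streamlines $\ba$ and $\bb$ meet outside $\Gamma$, and let $x$ be their \emph{first} meeting point. Then $x\notin\Gamma$, because no streamline can leave $\Gamma$. So $I(x)$ is an arc $\overline{ab}$ with $a\neq b$, and it lies in an open arc $J$ that avoids $P$. Put $m=v(x)$. By Lemma \ref{lem:arc},
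$$
v(a)=v(b)=m,\qquad v\leq m\ \text{ on }\overline{ab}.
$$
Consequently $v$ has a local minimum in the interior of $\overline{ab}$. \emph{If there are no local minima outside $P$, the proof ends here.}

It remains to deal with arcs of constant speed. We claim that
\begin{equation}\label{eq:flat}
v=m\ \text{ on }\overline{ab},\qquad v\leq m\ \text{ on } J.
\end{equation}
If the first assertion fails, take the first point of $\overline{ab}$ at which $v$ attains its minimum over this arc. It is an interior point, and $v$ is strictly larger just before it. This contradicts (b). If $v(c)>m$ for some $c\in J$, say with the order $c,a,b$, the same contradiction arises on $\overline{cb}$. This proves \eqref{eq:flat}.

By Theorem \ref{thm:speed}, the value $v(y)$ is attained on $I(y)$. Hence \eqref{eq:usc} and \eqref{eq:flat} show that $v\leq m$ in a whole disc around $x$. Let $s=u(x)$. For $\sigma<s$ close to $s$ it follows that
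$$
|x-\ba(\sigma)|\geq\frac{s-\sigma}{m}.
$$
On the other hand, $\ba$ has speed $m$ both at its initial point and at $x$, and hence in between. So its arc from $\ba(\sigma)$ to $x$ has length exactly $(s-\sigma)/m$. This arc must be a straight segment, and by \eqref{eq:flow}
$$
\ba(\sigma)=x-\frac{s-\sigma}{m^2}\,\nabla u(x).
$$
The same formula holds for $\bb$. Thus $x$ was not the first meeting point, a contradiction.
\end{proof}

\section{Polygons}

We must verify (a) and (b) on the edges. The reflection below was used for the square in \cite{LL1}, and the comparison of heights is a variant of \cite[Lemma 18]{LL2}.

\begin{lemma}\label{lem:edge}
The gradient $\nabla u$ is continuous up to each open edge of a convex polygon $\Omega$. Along the edge, $v>0$ and $1/v$ is convex.
\end{lemma}

\begin{proof}
Place the edge on the $x_1$-axis, with $\Omega$ above it. Near the open edge, extend $u$ by $u(x_1,-x_2)=-u(x_1,x_2)$. Suppose that a test function $\varphi$ touches the extension from above at $(\xi,0)$. Then $\varphi_{x_1}(\xi,0)=0$ and
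$$
\varphi(\xi,h)+\varphi(\xi,-h)\geq0=2\varphi(\xi,0).
$$
Hence $\Delta_\infty\varphi=\varphi_{x_2}^2\,\varphi_{x_2x_2}\geq0$ at $(\xi,0)$. Test functions from below are treated symmetrically. So the extension is $\infty$-harmonic, and it is $C^1$ by (A). Applying \eqref{eq:cone} to $w=-u$ in a small disc tangent to the edge from inside, we get $v=u_{x_2}>0$ on the open edge.

For $\xi$ in a compact subinterval of the open edge and small $s>0$, let
$$
h_s(\xi)=\min\{h>0:\ u(\xi,h)\geq s\}.
$$
This function is convex, since its graph is the lower boundary of the convex set $\{u\geq s\}$. As $s\to0$ we have $h_s(\xi)\to0$ and
$$
\frac{h_s(\xi)}{s}=\frac{h_s(\xi)}{u(\xi,h_s(\xi))}\longrightarrow\frac1{v(\xi,0)}.
$$
A pointwise limit of convex functions is convex.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:poly}]
Let $P$ be the set of vertices. Lemma \ref{lem:edge} gives (a). It also gives (b), because a convex function is constant near a local maximum point. The first assertion now follows from Proposition \ref{prop:main}, and the second from Lemma \ref{lem:contr} and Theorem \ref{thm:speed}.
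\end{proof}

\section{General Domains}

\begin{proof}[Proof of Theorem \ref{thm:general}]
Condition (a) follows from the Assumption, and (b) holds by the definition of $P$. We conclude as for polygons.
\end{proof}

We end with a comment on arcs of constant speed. An end point of such an arc belongs to $P$ whenever the speed is larger just beyond it, whatever happens at the other end. The following example shows the reason.

\begin{ex}
In polar coordinates near $r=1$, $\theta=0$, let
$$
w=\theta\quad(r\leq1),\qquad w=\theta+\arccos\frac1r-\sqrt{r^2-1}\quad(r\geq1).
$$
This function is $C^1$ and has convex level curves. Its speed is $1/r$ inside the unit circle and $1$ outside. It is a classical solution off the circle. It is also a viscosity solution on the circle, because there $w_r=0$ and $w$ is linear in the arc length. The outer streamlines are tangent segments, which run into the circle and then follow it.
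\end{ex}

Thus the eikonal equation on one side of a streamline does not prevent other streamlines from joining it. This is why we needed $v\leq m$ in a whole disc around $x$. The example is only local, and we do not claim it as the potential of a ring. Proposition 4 in \cite{LL2}, which asserts that the streamlines from any arc of constant speed are straight, is neither used nor reproved here.

\end{document}
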